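\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\wt{\widetilde}

\begin{document}

\title{Closed manifolds of topological complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to homotopy the closed manifolds of topological
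complexity~$2$ that are odd-dimensional, or not simply connected, or
of dimension at most~$9$. The only orientable example of odd dimension
is the Wu manifold $SU(3)/SO(3)$. In each dimension $n\ge 2$ there is
exactly one example that is not simply connected, and it is orientable
only when $n$ is even. We also determine, in all dimensions, the
cohomology rings of closed manifolds of topological complexity~$2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Farber's topological complexity $\TC$ \cite{F1} and the
Lusternik--Schnirelmann category $\cat$ are normalized here so that
both vanish for a point (see Section~\ref{s:zd}). Manifolds are
topological and connected. Grant, Lupton and Oprea \cite{GLO} showed
that the closed manifolds with $\TC=1$ are the odd-dimensional spheres.

The next value was studied by Pave\v si\'c \cite{Pa}, who considered
closed orientable manifolds with $\TC\le 2$. He showed that such a
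manifold has the cohomology of a sphere, or that of a product of two
odd-dimensional spheres, or belongs to a third class. The manifolds of
the third class have dimension $2k+1$, and their mod~$2$ cohomology is
exterior on generators of degrees $k$ and $k+1$. This class contains
the Stiefel manifolds $V_2(\R^{2j+1})$, $j\ge2$, and the Wu manifold
\[
W=SU(3)/SO(3).
\]
To our knowledge, it has not been decided which of its members have
$\TC=2$, nor which non-orientable manifolds do. We settle both
problems.

For $n\ge 2$, let
\[
Q^n=(S^1\times S^{n-1})/\{\pm1\}
\]
be the mapping torus of the antipodal map of $S^{n-1}$. It is
$S^1\times S^{n-1}$ for even~$n$, and the non-orientable
$S^{n-1}$-bundle over the circle for odd~$n$.

\begin{thm}\label{t:main}
Let $M$ be a closed $n$-manifold, $n\ge1$, with $\TC(M)\le 2$. Then
either
\begin{enumerate}
\item $M$ is homotopy equivalent to $S^n$, $Q^n$ or $W$; or
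\item $M$ is simply connected and has the integral cohomology ring of
$S^k\times S^l$, with $k$ and $l$ odd.
\end{enumerate}
Conversely, $S^n$, $Q^n$, $W$ and the products of two odd-dimensional
spheres all have $\TC\le2$.
\end{thm}

Thus the list of cohomology rings is exact. Since $Q^n$ and $W$ have
mod~$2$ cup-length~$2$, we also obtain the following.

\begin{cor}
A closed manifold of odd dimension has $\TC=2$ if and only if it is
homotopy equivalent to $W$ or to $Q^n$ for some odd $n\ge3$.
\end{cor}

\begin{cor}
A closed manifold of dimension $n\ge2$ that is not simply connected
has $\TC=2$ if and only if it is homotopy equivalent to~$Q^n$.
\end{cor}

In low dimensions we resolve case (2) as well.

\begin{thm}\label{t:low}
A closed manifold of dimension $n$, $1\le n\le 9$, has $\TC\le2$ if
and only if it is homotopy equivalent to one of
\[
S^n,\quad Q^n,\quad W,\quad S^3\times S^3,\quad S^3\times S^5,\quad
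SU(3).
\]
\end{thm}

We do not determine the homotopy types that occur in case (2) in
higher dimensions. The cohomology ring alone cannot decide the matter:
$Sp(2)$ has the cohomology of $S^3\times S^7$, while
$\TC(Sp(2))\ge\cat Sp(2)=3$ by \cite{Sc}.

\begin{question}
Let $k,l\ge3$ be odd, with $k+l\ge10$. Which closed simply connected
manifolds with the cohomology of $S^k\times S^l$ have $\TC=2$?
\end{question}

Here is an outline of the argument. Two results of Dranishnikov, Katz
and Rudyak \cite{DKR}, together with ordinary cohomology, reduce
Theorem~\ref{t:main} to the exclusion of two families. These are the
non-orientable sphere bundles over the circle of even total dimension
$n\ge4$, and the simply connected $(2k+1)$-manifolds, $k\ge3$, whose
only intermediate homology group is $H_k=\Z/2$. For each family we
compute a product of zero-divisors in stable homotopy theory. In both
cases the answer is the element of order two in a group $\Z/4$
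associated with the mod~$2$ Moore space, an element that is invisible
in homology.

Section~\ref{s:zd} collects the tools for lower bounds.
Section~\ref{s:ex} constructs motion planners on $Q^n$ and $W$.
Section~\ref{s:coh} contains the restrictions that come from ordinary
cohomology. Theorem~\ref{t:main} is proved in Sections~\ref{s:nsc}
and~\ref{s:sc}, and Theorem~\ref{t:low} in Section~\ref{s:low}.

\section{Zero-divisors and lower bounds for $\TC$}\label{s:zd}

In this section $X$ is a closed manifold or a connected finite complex.

\begin{definition}[\cite{F1}]
The \emph{topological complexity} $\TC(X)$ is the least $m$ such that
$X\times X$ has an open cover $U_0,\dots,U_m$ with the projections
$\pr_1,\pr_2\colon U_i\to X$ homotopic for each~$i$. Such a homotopy
is called a \emph{motion planner} on $U_i$.
\end{definition}

We recall from \cite{F1} that $\TC$ is a homotopy invariant, that it
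is subadditive on products, and that $\cat X\le\TC(X)$. Moreover,
$\TC(S^n)$ equals $1$ for odd $n$ and $2$ for even $n>0$.

For a spectrum $E$ and a space $Z$, put $E(Z)=[\Sigma^\infty Z_+,E]$.
A pointed space used as a target stands for its suspension spectrum.
Classes $u\in E(Z)$ and $v\in F(Z)$ have a product
$uv\in(E\wedge F)(Z)$. If $u$ vanishes on an open set $U$ and $v$
vanishes on an open set $V$, then $uv$ comes from the relative group
$(E\wedge F)(Z,U\cup V)$. The same holds for cup products with local
coefficients.

For $u\in E(X)$ we write
\[
u_1=\pr_1^*u,\qquad u_2=\pr_2^*u,\qquad \bar u=u_1-u_2\in E(X\times X).
\]
The \emph{zero-divisor} $\bar u$ vanishes on every open set that
carries a motion planner. This gives Farber's zero-divisor bound, in
the following stable form.

\begin{lemma}\label{l:zd}
If $\TC(X)\le2$, then $\bar u\bar v\bar w=0$ for all classes $u,v,w$
on~$X$, with values in arbitrary spectra. \qed
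\end{lemma}

For mapping tori, a product of two zero-divisors already gives an
obstruction.

\begin{lemma}\label{l:cover}
Let $M$ be the mapping torus of a homeomorphism of a closed manifold,
with projection $f\colon M\to\R/\Z$, and let
\[
Y=\{(p,q)\in M\times M\mid f(p)=f(q)\}.
\]
If $\TC(M)\le2$, then $\bar u\bar v$ restricts to zero on $Y$ for all
classes $u,v$ on~$M$.
\end{lemma}

\begin{proof}
Put $Z=M\times M$ and consider its infinite cyclic cover
\[
\wt Z=\{(p,q,t)\in Z\times\R\mid f(q)=f(p)+t\}.
\]
The suspension flow on the second factor identifies $\wt Z$ with
$Y\times\R$, and $Y\times\{0\}$ projects identically onto $Y$.

Let $U_0,U_1,U_2$ be a cover of $Z$ by domains of motion planners. The
set $K=Z\setminus(U_0\cup U_1)$ is a compact subset of $U_2$, and
$\bar u\bar v$ comes from a class on the pair $(Z,Z\setminus K)$.
Since $f\pr_1\simeq f\pr_2$ on $U_2$, the cover is trivial over $U_2$.
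So the preimage of $K$ is a locally finite disjoint union of compact
copies of~$K$. Let $K'$ be the union of the finitely many copies that
meet $Y\times\{0\}$, and let $O\subset\wt Z$ be the complement of the
other copies.

Pull the relative class back to $(O,O\setminus K')$. By excision it
extends to $(\wt Z,\wt Z\setminus K')$. We obtain a class on $\wt Z$
that agrees with $\bar u\bar v$ on $Y\times\{0\}$ and vanishes off the
compact set $K'$. It therefore vanishes on $Y\times\{t\}$ for
large~$t$, and hence on $Y\times\{0\}$.
\end{proof}

To show that a product is non-zero we use two standard facts.

\begin{lemma}\label{l:inj}
Let $E$ be a spectrum with $\pi_iE=0$ for $i<m$, and let $A$ be a
non-empty subcomplex of a finite complex $Z$ with $\dim A\le m-2$.
Then the map $[\Sigma^\infty(Z/A),E]\to E(Z)$ is injective.
\end{lemma}

\begin{proof}
The kernel is the image of $[\Sigma\Sigma^\infty A_+,E]$, which is
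zero for dimensional reasons.
\end{proof}

Let $\eta\in\pi_1^s$ denote the Hopf element.

\begin{lemma}\label{l:moore}
Let $P=S^k\cup_2e^{k+1}$, and let $j\colon S^{2k}\to P\wedge P$ be the
inclusion of the bottom cell.
\begin{enumerate}
\item If $\delta\in\pi^s_{2k+1}(P\wedge P)$ has non-zero mod~$2$
Hurewicz image, then $2\delta\ne0$.
\item The element $j\eta\in\pi^s_{2k+1}(P\wedge P)$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The Spanier--Whitehead dual of $P$ is $\Sigma^{-2k-1}P$. Hence
$\pi^s_{2k+1}(P\wedge P)$ is the group of stable self-maps of $P$,
which is $\Z/4$, see \cite{AT}. An element with non-zero mod~$2$
Hurewicz image is not divisible by~$2$, so it is a generator. This
proves~(1).

The group $\pi^s_{k+1}(P)=\Z/2$ is generated by $\eta$ on the bottom
cell. Thus (2) follows from the exact sequence
\[
\pi^s_{k+1}(P)\xrightarrow{\ 2\ }\pi^s_{k+1}(P)\longrightarrow
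\pi^s_{2k+1}(P\wedge P). \qedhere
\]
\end{proof}

\section{Motion planners on $W$ and $Q^n$}\label{s:ex}

The first construction adapts the covers by branches of the logarithm
that were used to compute $\cat SU(n)$ by Singhof \cite{Si} and
$\cat SU(n)/SO(n)$ by Mimura and Sugata \cite{MS}.

\begin{prop}\label{p:W}
We have $\TC(W)\le2$.
\end{prop}

\begin{proof}
The map $g\mapsto gg^T$ identifies $W$ with the space of symmetric
matrices in $SU(3)$. For $\lambda\in S^1$, let $U_\lambda$ be the set
of pairs $(A,B)\in W\times W$ such that $\lambda$ is not an eigenvalue
of $A^{-1}B$. If $\lambda_0,\lambda_1,\lambda_2$ are distinct and
$\lambda_0\lambda_1\lambda_2\ne1$, then the three sets $U_{\lambda_i}$
cover $W\times W$.

A branch of the logarithm on $S^1\setminus\{\lambda\}$ gives a
skew-Hermitian matrix $X=\log(A^{-1}B)$ that depends continuously on
$(A,B)\in U_\lambda$. We have $\tr X=2\pi im$, where the integer $m$
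is locally constant. The matrix $\exp(tX)$ is a polynomial in
$A^{-1}B$, and each matrix $A(A^{-1}B)^r$ is symmetric. Therefore
\[
t\mapsto e^{-2\pi imt/3}A\exp(tX),\qquad 0\le t\le1,
\]
is a path in $W$ from $A$ to $\zeta^{-m}B$, where $\zeta=e^{2\pi i/3}$.
For each $m$, fix a path $g_m$ in $SU(3)$ from $\zeta^mI$ to $I$. The
path $g_m(t)Bg_m(t)^T$ runs in $W$ from $\zeta^{2m}B=\zeta^{-m}B$
to~$B$. The concatenation of the two paths is a motion planner on
$U_\lambda$.
\end{proof}

\begin{prop}\label{p:Q}
We have $\TC(Q^n)\le2$ for all $n\ge2$.
\end{prop}

\begin{proof}
View $Q^n$ as the set of vectors $e^{i\theta}u\in\C^n$ with
$u\in S^{n-1}$, and let $d$ denote the angular distance on $S^{n-1}$.
Every pair in $Q^n\times Q^n$ can be written as
\[
(e^{i\theta}u,\ e^{i(\theta+s)}v),\qquad s\in\R.
\]
The pair determines $s$ modulo $\pi$. The pair together with $s$
determines $(e^{i\theta},u,v)$ up to a common sign, and so it
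determines the open interval
\[
J_s=\bigl(s-d(u,v),\ s+d(u,v)\bigr).
\]
Replacing $s$ by $s+\pi$ replaces $d(u,v)$ by $\pi-d(u,v)$. Hence the
intervals $J_s$ of a given pair are disjoint, and they cover all of
$\R$ except for at most two cosets of $2\pi\Z$.

For $\alpha\in\R$, let $U_\alpha$ be the set of pairs with
$\alpha\in J_s$ for some~$s$. This set is open, and on it the number
$s$ is unique and continuous. The sets $U_0,U_1,U_2$ cover
$Q^n\times Q^n$, because $0,1,2$ are distinct modulo $2\pi$.

On $U_\alpha$ the interval $J_s$ is non-empty, so $v\ne u$. Thus there
is a unique shortest geodesic $c\colon[0,1]\to S^{n-1}$ from $u$ to
$-v$. The path
\[
t\mapsto e^{i(\theta+t(s+\pi))}c(t)
\]
does not depend on the common sign and is a motion planner on
$U_\alpha$.
\end{proof}

Together with the facts recalled in Section~\ref{s:zd}, these
propositions prove the last assertion of Theorem~\ref{t:main}.

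\section{Restrictions from ordinary cohomology}\label{s:coh}

The computations of this section are of the kind carried out in
\cite{Pa}. We include them in order to cover non-orientable manifolds
and $\Z/4$ coefficients.

\begin{lemma}\label{l:betti}
Let $M$ be a closed $n$-manifold with $\TC(M)\le2$, orientable over a
field~$\F$, and put $V_\F=\bigoplus_{0<i<n}H^i(M;\F)$.
\begin{enumerate}
\item We have $\dim V_\F\le2$.
\item Every homogeneous class in $V_{\F_2}$ has square zero. In
particular, $\dim V_{\F_2}\ne1$.
\item If $\F=\Q$ and $\dim V_\Q=2$, then $V_\Q$ is not concentrated in
even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v,w\in V_\F$ be homogeneous. Restricting $\bar u\bar v\bar w=0$
to $M\times\{\mathrm{pt}\}$ gives $uvw=0$. By Poincar\'e duality, a
product of two classes of $V_\F$ can therefore be non-zero only in
degree~$n$. The component of $\bar u\bar v\bar w$ in
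$H^n(M;\F)\otimes V_\F$ gives
\begin{equation}\label{e:three}
uv\otimes w+(-1)^{|v||w|}uw\otimes v+(-1)^{|u|(|v|+|w|)}vw\otimes u=0.
\end{equation}
If $V_\F\ne0$, choose $u,v$ with $uv\ne0$. Then \eqref{e:three} shows
that every $w$ lies in the span of $u$ and $v$, which proves~(1).

Now take $w=u$. If $\F=\F_2$, or if the degrees are even, then
\eqref{e:three} becomes
\[
u^2\otimes v+2uv\otimes u=0.
\]
Over $\F_2$ this gives $u^2=0$, and (2) follows by duality. Over $\Q$
the relation fails for a homogeneous basis $u,v$ with $uv\ne0$. Such a
basis exists by duality when $\dim V_\Q=2$, and this proves~(3).
\end{proof}

\begin{lemma}\label{l:odd}
Let $M$ be a closed orientable manifold of odd dimension~$n$, and let
$m\ge3$. If a generator $z$ of $H^n(M;\Z/m)$ is the product of two
classes of positive degree, then $\TC(M)\ge3$.
\end{lemma}

\begin{proof}
Write $z=uv$. Since $uz=vz=0$, we have
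\[
\bar u\bar v\bar z=z_2z_1-z_1z_2=-2z_1z_2,
\]
which is non-zero in $H^{2n}(M\times M;\Z/m)=\Z/m$.
\end{proof}

\section{Manifolds that are not simply connected}\label{s:nsc}

We need two results of Dranishnikov, Katz and Rudyak. The second is
obtained in the proof of the first, from Poincar\'e duality and a
universal choice of coefficients.

\begin{thm}[{\cite[Theorem 4.1 and its proof]{DKR}}]\label{t:DKR}
Let $M$ be a closed $n$-manifold.
\begin{enumerate}
\item If $n\ge3$ and $\cat M\le2$, then $\pi_1(M)$ is free.
\item For every local system $\A$ and every non-zero
$u\in H^i(M;\A)$, there are a local system $\B$ and a class
$v\in H^{n-i}(M;\B)$ with $u\cup v\ne0$ in $H^n(M;\A\otimes\B)$.
\end{enumerate}
\end{thm}

Let $K^n$ denote the mapping torus of a reflection of $S^{n-1}$.

\begin{prop}\label{p:bundle}
Let $M$ be a closed $n$-manifold, $n\ge3$, with $\pi_1(M)\ne1$ and
$\TC(M)\le2$. Then $M$ is homotopy equivalent to $S^1\times S^{n-1}$
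or to~$K^n$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:DKR}(1), the group $\pi=\pi_1(M)$ is free, of some
rank $r\ge1$. Both $H^1(M;\F_2)$ and $H^{n-1}(M;\F_2)$ have
dimension~$r$, so $r=1$ by Lemma~\ref{l:betti}. Choose a loop
$\gamma\colon S^1\to M$ and a class $a\in H^1(M;\Z)$ such that
$\gamma^*a$ generates $H^1(S^1;\Z)$.

We claim that $H^i(M;\A)=0$ for $2\le i\le n-2$ and every local
system~$\A$. Otherwise Theorem~\ref{t:DKR}(2) gives classes $u,v$,
both of degree at least~$2$, with $u\cup v\ne0$ in degree~$n$. Pulling
back the motion planners along $\gamma\times1$, we cover $S^1\times M$
by three open sets on each of which $\pr_2\simeq\gamma\pr_1$. The
classes $1\times u$ and $1\times v$ vanish on each of these sets,
since the circle has no cohomology above degree~$1$. So does the class
$\gamma^*a\times1-1\times a$. The product of these three classes must
then be zero. But it equals $\gamma^*a\times(u\cup v)\ne0$, and the
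claim follows.

Let $\wt M$ be the universal cover and $\mathcal O$ the orientation
system of~$M$. By duality,
\[
H_j(\wt M)\cong H^{n-j}(M;\mathcal O\otimes\Z[\pi]).
\]
This group vanishes for $2\le j\le n-2$ by the claim, and for $j\ge n$
because $\pi$ is infinite. For $j=n-1$ it is
$H^1(\pi;\Z[\pi])\cong\Z$, since
$\mathcal O\otimes\Z[\pi]\cong\Z[\pi]$. Hence $\wt M\simeq S^{n-1}$.
The manifold $M$ is homotopy equivalent to the mapping torus of a
generating deck transformation, and so to the mapping torus of a
self-map of $S^{n-1}$ of degree~$\pm1$.
\end{proof}

\begin{prop}\label{p:klein}
If $n\ge4$ is even, then $\TC(K^n)\ge3$.
\end{prop}

\begin{proof}
Put $k=n-1$, so that $k\ge3$ is odd. Let $L$ be the M\"obius line
bundle over $S^1$, and let $\xi=L\oplus\R^{k-1}$. Then $M=K^n$ is the
fiberwise one-point compactification of~$\xi$. Collapsing the section
at infinity gives a map
\[
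x\colon M\to P=\Th(\xi)=S^k\cup_2e^{k+1},
\]
which we regard as a stable class. By Lemma~\ref{l:cover}, it suffices
to show that $\bar x\bar x$ is non-zero on $Y=M\times_{S^1}M$.

Let $A\subset Y$ consist of the pairs with at least one point at
infinity. Then $\dim A=k+1$ and $Y/A=T:=\Th(\xi\oplus\xi)$. Let
$c\colon Y\to T$ be the quotient map, and define
\[
d\colon T\to P\wedge P,\quad d(u,v)=u\wedge v,\qquad
\sigma\colon T\to T,\quad \sigma(u,v)=(v,u).
\]
We have $xx=0$, because $\dim M<2k$. Therefore
\begin{equation}\label{e:square}
\bar x\bar x|_Y=-(x_1x_2+x_2x_1)|_Y=-d\circ(1+\sigma)\circ c.
\end{equation}

To compute $1+\sigma$, write $\xi\oplus\xi=\xi\otimes\C$. Then
$\sigma$ is complex conjugation followed by multiplication
by~$\sqrt{-1}$. If $e(\theta)$ is a unit vector of $L$ with
$e(\theta+2\pi)=-e(\theta)$, then $e^{\sqrt{-1}\theta/2}e(\theta)$
trivializes $L\otimes\C$. In this trivialization $\sigma$ acts on
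$L\otimes\C$ by
\[
w\mapsto \sqrt{-1}\,e^{-\sqrt{-1}\theta}\,\overline w,
\]
and it is constant on the other summands. Thus
$T=S^1_+\wedge S^{2k}$, and $\sigma$ is given by a non-contractible
loop $g$ in $O(2k)$ of determinant $(-1)^k=-1$.

For a stable cohomotopy class $h\in\pi^0_s(S^1)$, let $m_h$ be the
stable self-map of $T$ obtained by suspending $(1\wedge h)\circ\Delta$,
where $\Delta$ is the diagonal of $S^1_+$. The map $m_h$ is additive
in~$h$, and $m_1$ is the identity. We have $\sigma=m_{J(g)}$, where
$J(g)\colon S^1_+\wedge S^{2k}\to S^{2k}$ is the action of~$g$. Now
\[
\pi^0_s(S^1)=\Z\oplus\Z/2,
\]
and the second summand is generated by $\eta a$, where
$a\colon S^1_+\to S^1$ has degree one. The $J$-homomorphism is an
isomorphism on $\pi_1$, so $J(g)=-1+\eta a$. Hence
$1+\sigma=m_{\eta a}$.

Represent $a$ by the map that collapses the complement of a short arc.
This shows that
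\[
1+\sigma=i\circ\eta\circ q,
\]
where $q=a\wedge1\colon T\to S^{2k+1}$ and $i\colon S^{2k}\to T$ is the
inclusion of a fiber. The composite $d\circ i$ is the inclusion $j$ of
the bottom cell of $P\wedge P$. So \eqref{e:square} becomes
\[
\bar x\bar x|_Y=-j\circ\eta\circ q\circ c.
\]
Here $j\eta\ne0$ by Lemma~\ref{l:moore}(2), and $q$ has a stable
section, so $j\eta q\ne0$. Finally, $\dim A=k+1\le2k-2$, so composition
with $c$ is injective by Lemma~\ref{l:inj}.
\end{proof}

\begin{thm}\label{t:nsc}
A closed $n$-manifold, $n\ge2$, with $\pi_1\ne1$ and $\TC\le2$ is
homotopy equivalent to $Q^n$.
\end{thm}

\begin{proof}
For $n=2$, parts (1) and (2) of Lemma~\ref{l:betti} leave only the
torus~$Q^2$. For $n\ge3$ we apply Proposition~\ref{p:bundle}. If $n$ is
odd, Lemma~\ref{l:odd} excludes $S^1\times S^{n-1}$, and $K^n=Q^n$. If
$n$ is even, Proposition~\ref{p:klein} excludes $K^n$, and
$S^1\times S^{n-1}=Q^n$.
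\end{proof}

\section{Simply connected manifolds}\label{s:sc}

Lemma~\ref{l:odd} says nothing when $m=2$. The next proposition repeats
its computation with values in the manifold itself, where the factor
$2$ no longer kills the product.

\begin{prop}\label{p:moore}
Let $M$ be a closed simply connected manifold of dimension $n=2k+1$,
$k\ge3$. Suppose that $H_k(M)=\Z/2$ and $H_i(M)=0$ for $i\ne0,k,n$.
Then $\TC(M)\ge3$.
\end{prop}

\begin{proof}
We replace $M$ by a homotopy equivalent complex $P\cup e^n$, where
$P=S^k\cup_2e^{k+1}$. Let $z\colon M\to S^n$ be the map that collapses
$P$, and let $\iota\colon M\to M$ be the identity. We regard both as
stable classes.

The product $\iota\iota$ is the reduced diagonal $M\to M\wedge M$. It
vanishes on $P$, since $k+1<2k$. Hence $\iota\iota=\delta\circ z$ for
some
\[
\delta\in\pi^s_n(M\wedge M)=\pi^s_{2k+1}(P\wedge P).
\]
The two groups agree because the cells of $M\wedge M$ outside
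$P\wedge P$ have dimension at least $n+k$. By Poincar\'e duality, the
cup product
\[
H^k(M;\F_2)\otimes H^{k+1}(M;\F_2)\to H^n(M;\F_2)
\]
is non-zero. So $\delta$ has non-zero mod~$2$ Hurewicz image, and
$2\delta\ne0$ by Lemma~\ref{l:moore}(1).

We have $\iota z=0$, because $M\wedge S^n$ is $n$-connected. Since $n$
is odd, it follows that
\[
\bar\iota\,\bar\iota\,\bar z
=\iota_2\iota_2z_1-\iota_1\iota_1z_2
=(\delta\wedge1)\circ(z_2z_1-z_1z_2)
=-(2\delta\wedge1)\circ z_1z_2.
\]
The map $z_1z_2\colon M\times M\to S^{2n}$ collapses the complement of
the top cell, a subcomplex of dimension $n+k+1$. The target
$M\wedge M\wedge S^n$ has no homotopy below degree $n+2k$, and
\[
n+k+1\le n+2k-2
\]
because $k\ge3$. By Lemma~\ref{l:inj}, we get
$\bar\iota\,\bar\iota\,\bar z\ne0$. Now apply Lemma~\ref{l:zd}.
\end{proof}

\begin{rem}
The last inequality is the only step that fails for $k=2$.
Proposition~\ref{p:W} shows that the conclusion fails as well.
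\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The converse was proved in Section~\ref{s:ex}, and the case $n=1$ is
trivial. By Theorem~\ref{t:nsc} we may assume that $M$ is simply
connected. We may also assume that $H_i(M)\ne0$ for some $0<i<n$,
since otherwise $M\simeq S^n$.

Suppose that $H_i(M)$ has $p$-torsion. Then $V_{\F_p}$ is non-zero in
degrees $i$ and $i+1$. Its dimension is at most $2$ by
Lemma~\ref{l:betti}, so duality forces $n=2i+1$.

If $n$ is even, the homology of $M$ is therefore torsion-free. By
Lemma~\ref{l:betti}(1) and (2), we have
$\dim V_\Q=\dim V_{\F_2}=2$. The two generators have degrees $k$ and
$l=n-k$ of the same parity, and these are odd by
Lemma~\ref{l:betti}(3). Duality now gives alternative~(2).

If $n$ is odd, Lemma~\ref{l:odd} and duality give $V_{\F_p}=0$ for
every odd prime~$p$. So the groups $H_i(M)$, $0<i<n$, are finite
$2$-groups. By the above, the only non-zero one is $H_k(M)$, where
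$n=2k+1$, and it is cyclic because $\dim V_{\F_2}\le2$. If its order
were at least $4$, some $u\in H^k(M;\Z/4)$ would take the value $1$ on
a generator. The product of $u$ with the Poincar\'e dual of that
generator would generate $H^n(M;\Z/4)$, contradicting
Lemma~\ref{l:odd}. Hence $H_k(M)=\Z/2$, and Proposition~\ref{p:moore}
gives $k=2$.

Thus $M$ is a simply connected $5$-manifold with $H_2(M)=\Z/2$. It is
smoothable, because $H^4(M;\Z/2)=0$, see \cite{KS}. By Barden's
classification \cite{Ba}, the only closed smooth simply connected
$5$-manifold with $H_2=\Z/2$ is~$W$.
\end{proof}

\section{Manifolds of dimensions six and eight}\label{s:low}

The obstruction used in this section is a Hopf invariant. For a
systematic use of Hopf invariants in the study of $\TC$, see
\cite{GGV}.

\begin{proof}[Proof of Theorem~\ref{t:low}]
We have $\TC(SU(3))=\cat SU(3)=2$ by \cite{F2} and \cite{Si}. In view
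of Theorem~\ref{t:main}, it remains to identify a simply connected
manifold $M$ with $\TC(M)\le2$ and the cohomology of $S^3\times S^l$,
where $l=3$ or $5$. Put $n=3+l$ and write
\[
M\simeq B\cup_\beta e^n.
\]
Here either $B=S^3\vee S^l$, or $l=5$ and $B=S^3\cup_\eta e^5$.

In the second case $B$ is the $7$-skeleton of $SU(3)$. Since
$\pi_7(SU(3))=0$ by \cite{MT}, the class $\beta$ is $m$ times the
attaching map of the top cell of $SU(3)$, for some integer~$m$. The
cup product forces $m=\pm1$, and so $M\simeq SU(3)$.

Now let $B=S^3\vee S^l$, with inclusions $i_1,i_2$ of the two spheres.
By Hilton's theorem and the cup product,
\[
\beta=\pm[i_1,i_2]+i_1\beta_1+i_2\beta_2,\qquad
\beta_1\in\pi_{n-1}(S^3),\quad\beta_2\in\pi_{n-1}(S^l).
\]
The spectrum $\Sigma^\infty M_+$ is dual to the Thom spectrum of the
stable normal microbundle of~$M$. This microbundle is trivial over the
$3$-skeleton, since $\pi_3(B\mathrm{Top})=0$, see \cite{KS}. Dually,
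the quotient of $M$ by its $(n-4)$-skeleton is stably a wedge of
spheres. The group $\pi_{n-1}(S^{n-3})=\Z/2$ injects into the stable
stem, so every component of $\beta$ on an $(n-3)$-sphere is zero.

For $n=6$ this gives $M\simeq S^3\times S^3$. For $n=8$ it gives
$\beta_2=0$, and it remains to prove that $\beta_1=0$.

Suppose that $\beta_1\ne0$. By \cite[Chapter V]{To}, the group
$\pi_7(S^3)$ has order two, and its generator $\nu'\eta$ has Hopf
invariant $\eta^2$. Since $\pi_4^s=0$, the map $\beta$ is stably
trivial. Choose a stable splitting
\[
M\simeq S^3\vee S^5\vee S^8
\]
that extends the given splitting of $B$, and denote its projections by
$x,y,z$.

The reduced diagonal of a complex obtained by attaching a cell to a
suspension is the collapse onto that cell, followed by the suspended
Hopf invariant of the attaching map \cite[Theorem~5.14]{BS}. Composing
with $x\wedge x$, we get $xx=\eta^2\circ z$. The products $xy$ and
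$yx$ are integer multiples of $z$, and $xxy=0$ for dimensional
reasons. Consequently
\[
\bar x\bar x\bar y=-\eta^2\circ z_1y_2+\eta^2\circ z_2y_1
+(\text{multiples of }z_1x_2\text{ and }x_1z_2).
\]
On the stable summand $S^8\wedge S^5$ of $M\times M$ all terms but the
first vanish, and the first is $\eta^2\ne0$. This contradicts
Lemma~\ref{l:zd}. Hence $\beta_1=0$ and $M\simeq S^3\times S^5$.
\end{proof}

\end{document}
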